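\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\n{\noindent}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\HH{\mathcal H}
\def\bC{\mathbf C}
\def\bn{\mathbf n}

\begin{document}

\begin{center}
{\LARGE\textbf{Long-time behaviour of the Camassa-Holm equation in 2+1 dimensions\\}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\n The 2+1-dimensional generalisation of the Camassa-Holm (CH) equation is studied on a positive background, for data that decay in $x$ and are periodic in $y$. A global smooth solution exists exactly when the discrete eigenvalues of the data do not depend on $y$.

We describe every global solution as $t\to\infty$, with no smallness or genericity assumption. It approaches, uniformly in space, a stationary profile carrying finitely many modulated line solitons. The reflection coefficient obeys a linear transport equation, but the final state is determined by a nonlinear mean of it, which differs from its average in $y$. In particular, a solution that is pure radiation in the past can leave a permanent ridge behind. We also find how the radiation is distributed over the rays $x=\xi t$.
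\end{abstract}

\section{Introduction}

Integrable equations in 2+1 dimensions can be obtained from a hierarchy in 1+1 dimensions by applying its recursion operator to the derivative in a new variable. For KdV this leads to the breaking soliton equation \cite{Bo}. For the Camassa-Holm (CH) equation \cite{CH93} it leads to \cite{CGP,EP}
\begin{equation}\label{CH2}
q_t+2U_{xy}q+(U_y+\gamma)q_x=0,\qquad q=U_x-U_{xxx}+\omega .
\end{equation}
Ivanov \cite{I1,I2} wrote (\ref{CH2}) in terms of conformal invariants. Using the Generalised Fourier Transform \cite{CGI2}, and assuming that the discrete spectrum is constant, he showed that the scattering data satisfy linear transport equations. Solutions can then be constructed by the Inverse Scattering Transform (IST) for CH \cite{C01,CGI}. These works do not determine which initial data give global solutions, or what becomes of such solutions. For CH itself the long-time behaviour is well studied \cite{BKST,CLLW}: the solitons separate and the rest disperses. We know of no corresponding result for (\ref{CH2}).

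Here both questions are answered on the cylinder $x\in\R$, $y\in\T=\R/2\pi\Z$. We take $\omega>0$, and remove $\gamma$ by the shift $x\to x-\gamma t$. We normalise $U\to0$ as $x\to+\infty$, which is the choice of the upper sign in \cite{I1}. By a \emph{solution} we mean one for which $q>0$ and $q-\omega$ is a smooth function of $(y,t)$ with values in the Schwartz class of $x$. Initial data are taken from the same class. A solution is \emph{global} if it exists for all $t\ge0$.

Theorem 1 shows that the spectral assumption of \cite{I1,I2} is necessary and sufficient for global existence. The main result, Theorem 2, gives the final state of every global solution. Each profile $q(x)$ independent of $y$ is stationary, and the transport equation makes the reflection coefficient converge weakly to its average in $y$. One might therefore expect the final state to be the profile with the averaged coefficient. This is false in general. The correct coefficient comes from a second inverse problem, posed in the variable $y$ for each value of the spectral parameter. Theorem 3 locates the radiation. We do not obtain a rate of convergence.

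Every Fourier mode in $y$ contributes its own oscillating phase to the inverse problem, whereas the usual forms of the nonlinear steepest descent method \cite{DZ,Do} treat a single phase. We use instead two-scale convergence \cite{Ng,Al} and Fourier series on an ordered torus, as in \cite{HL}. The Hardy space treatment of the IST follows \cite{GR}, and the scalar factor $\delta$ below is of the kind used in \cite{DZ}. Identifying limits of translates as reflectionless is an idea familiar from \cite{Re}.

\section{The spectral problem and the scattering data}

In terms of $V=U_y$, equation (\ref{CH2}) reads
\begin{equation}\label{V}
q_t+2V_xq+Vq_x=0,\qquad q_y=V_x-V_{xxx},
\end{equation}
with $V_x$ in the Schwartz class and $V(+\infty)=0$. Its Lax pair is
\begin{equation}\label{Lax}
\Psi_{xx}=\mathcal Q\Psi,\qquad D\Psi=-V\Psi_x+\tfrac12V_x\Psi ,
\end{equation}
where
\[
\mathcal Q=\frac14+\lambda q,\quad \lambda=-\frac{k^2+1/4}{\omega},\quad
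D=\partial_t+c(k)\partial_y,\quad c(k)=-\frac1{2\lambda}=\frac{2\omega}{1+4k^2}.
\]
The Liouville transformation \cite{C01,McK}
\begin{equation}\label{Liou}
w=(q/\omega)^{1/4},\qquad z=x-\int_x^\infty(w^2-1)\,dx',\qquad \psi=w\Psi
\end{equation}
turns the spectral problem into
\begin{equation}\label{Sch}
-\psi_{zz}+Q\psi=k^2\psi,\qquad Q=\frac{w_{zz}}{w}+\frac{w^{-4}-1}{4}.
\end{equation}

We recall the scattering theory of (\ref{Sch}) for Schwartz potentials \cite{DT,Ma}. The Jost solutions $\psi_\pm\sim e^{\pm ikz}$, $z\to\pm\infty$, satisfy $\psi_-=a\bar\psi_++b\psi_+$ for real $k\neq0$. The reflection coefficient is $R=b/a$. The zeros $i\kappa_n$ of $a$ in the upper half-plane are simple, and $1/2>\kappa_1>\dots>\kappa_N>0$ because $q>0$. The norming constants are $C_n=(\int\psi_+(z,i\kappa_n)^2dz)^{-1}$.

Put $\alpha=-2ika$ and $\beta=-2ikb$. Then $\alpha$ is smooth in the closed upper half-plane. On $\R$, the function $\alpha+2ik$ is bounded with all its derivatives, $\beta$ is in the Schwartz class, and
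\[
\alpha(-k)=\overline{\alpha(k)},\quad \beta(-k)=\overline{\beta(k)},\quad
|\alpha|^2=|\beta|^2+4k^2,\quad \alpha(0)=-\beta(0).
\]
These functions depend smoothly on parameters. Let $r(k,y)$ be the reflection coefficient of the initial datum. Since $1-|R|^2=|a|^{-2}$ and $a+b$ is bounded, there are $\epsilon,K>0$ with
\begin{equation}\label{rb}
1-|r|^2\ge\frac{\epsilon k^2}{1+k^2},\qquad |1+r|^2\le K(1-|r|^2)
\end{equation}
for all $y$ and all real $k\neq0$.

Let $\HH^p$ denote the Hardy spaces of the upper half-plane, and write
\[
\Lambda_n=C_ne^{-2\kappa_nz},\qquad \Pi(k)=\prod_{n=1}^N\frac{k-i\kappa_n}{k+i\kappa_n}.
\]
For each $z$ the functions $\mu=e^{-ikz}\psi_+$ and $\tilde\mu=e^{ikz}\psi_-/a$ solve the Riemann-Hilbert form of the Marchenko equation:
\begin{gather}
\tilde\mu=\bar\mu+Re^{2ikz}\mu,\qquad \mu(-k)=\overline{\mu(k)}\qquad(k\in\R),\label{RH1}\\
\mu-1\in\HH^2,\qquad \tilde\mu-1-\sum_n\frac{i\Lambda_n\mu(i\kappa_n)}{k-i\kappa_n}\in\HH^2.\label{RH2}
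\end{gather}
Multiply the last function by $g=\mu-1$ and integrate over $\R$. This gives
\begin{equation}\label{en}
\int|g|^2dk+\int Re^{2ikz}(g+g^2)\,dk+2\pi\sum_n\Lambda_n\big(g(i\kappa_n)+g(i\kappa_n)^2\big)=0,
\end{equation}
where $g(i\kappa_n)$ is real. The difference of two solutions satisfies (\ref{en}) without the linear terms. Hence (\ref{RH1}), (\ref{RH2}) has at most one solution for any measurable $R$ with $|R|<1$ almost everywhere.

The diagonal Green function of (\ref{Sch}) is $G(z,k)=\mu\tilde\mu/(-2ik)$. At $k=i/2$ we have $\lambda=0$, so $\psi_+=we^{-x/2}$ and $\psi_-/a=we^{x/2}$. Therefore
\begin{equation}\label{rec}
w^2=\mu\tilde\mu,\qquad x=z+\log(\tilde\mu/\mu)\qquad\text{at }k=i/2 .
\end{equation}
Conversely, let $Q$ be any real Schwartz potential with $\kappa_1<1/2$. Then $\mu,\tilde\mu>0$ at $k=i/2$, and the Wronskian relation gives $dx/dz=w^{-2}$ in (\ref{rec}). Substituting $\psi_+=we^{-x/2}$ in the Schr\"odinger equation shows that $Q$ is the Liouville transform of $q=\omega w^4$.

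The next statement contains the transport laws of \cite{I1}.

\medskip\n{\bf Lemma 1:} \emph{For every solution, $R(k,y,t)=r(k,y-c(k)t)$. The point $i\kappa$ is a zero of $a$ at $(y,t)$ if and only if it is one at $(y-c(i\kappa)t,0)$. If the $\kappa_n$ are constant, then $C_n(y,t)=C_n(y-c(i\kappa_n)t,0)$.}

\medskip\n{\bf Proof.} Let $f_\pm\sim e^{\pm ikx}$, $x\to\pm\infty$, solve the first equation in (\ref{Lax}). Thus $f_+=\psi_+/w$, and $f_-$ is a nonzero multiple of $\psi_-/w$. By (\ref{V}), the functions $Df_\pm+Vf_{\pm,x}-\frac12V_xf_\pm$ solve the same equation. Their asymptotics show that they equal $0$ and $-ikV(-\infty)f_-$ respectively. Hence the Wronskians of $f_-$ with $f_+$ and, for real $k$, with $\bar f_+$ both satisfy
\begin{equation}\label{W}
DW=-ikV(-\infty)W .
\end{equation}
Taking their ratio gives $DR=0$. For $k=i\kappa$, $0<\kappa<1/2$, the vector field $D$ is real, and (\ref{W}) transports the zeros.

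Finally, $\omega/C_n=\int qf_+^2dx$ at $k=i\kappa_n$. By (\ref{V}) and (\ref{Lax}),
\[
D\int qf_+^2dx=c\int q_yf_+^2dx .
\]
The last integral vanishes when $\kappa_n$ is constant, by first order perturbation theory. \hfill$\square$

\section{Global solutions and the Schwarzian form}

\n{\bf Theorem 1:} \emph{An initial datum has a global solution if and only if the set $\{\kappa_1,\dots,\kappa_N\}$ does not depend on $y$. The solution is then unique and exists for all $t\in\R$.}

\medskip
The case $N=0$ is included. It covers, for instance, all data with $0<q\le\omega$.

\medskip\n{\bf Proof.} \emph{Necessity.} We use the overturning of eigenvalues described in \cite{Bo}. Let $W$ be the Wronskian of $f_-$ and $f_+$. By (\ref{W}), $W(i\kappa,y,t)$ is a smooth positive multiple of $W(i\kappa,y-c(i\kappa)t,0)$. At the zero that comes from an initial branch $\kappa_n(y)$, the derivative $\partial_\kappa W$ is therefore a nonzero multiple of
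\[
1+t\,\frac{d}{dy}c(i\kappa_n(y)).
\]
The zeros are simple at all times, and $c(i\kappa)$ increases with $\kappa$. So a global solution requires $\kappa_n'(y)\ge0$. Set $\kappa_n(y)=0$ where there are fewer than $n$ eigenvalues. By the min-max principle this is a continuous periodic function. It is nondecreasing wherever it is positive, and hence it is constant.

\emph{Uniqueness.} If the $\kappa_n$ are constant at $t=0$, Lemma 1 determines all the scattering data, and so determines $q$.

\emph{Construction.} We use the following case of Marchenko's characterisation \cite[Theorem 3.5.1]{Ma}. Let the $\kappa_n>0$ be distinct and $C_n>0$. Let $R$ be continuous for $k\ne0$, with $R(-k)=\overline{R(k)}$, $R=O(1/k)$ and $1-|R|^2\ge\epsilon k^2/(1+k^2)$. Define
\[
a(k)=\Pi(k)\exp\Big(-\frac1{2\pi i}\int\frac{\log(1-|R(p)|^2)}{p-k}\,dp\Big),\qquad
R_+=R,\quad R_-=-\bar R\,\bar a/a .
\]
Suppose that $ka$ is continuous in the closed upper half-plane and that $ka(1+R)\to0$ as $k\to0$. Suppose also that $F_\pm(s)=\frac1{2\pi}\int R_\pm e^{iks}dk$ are locally absolutely continuous, with $sF_\pm'$ integrable at $+\infty$. Then these are the scattering data of a unique real $Q$ with $(1+|z|)Q\in L^1$, and $Q$ is obtained from either the right or the left Marchenko equation.

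We apply this to the data prescribed by Lemma 1. Thus $R=\beta^t/\alpha^t$, where $\alpha^t(k,y)=\alpha(k,y-c(k)t)$ is formed from the initial $\alpha$, and likewise $\beta^t$. We claim that, locally in $(y,t)$,
\begin{equation}\label{prep}
\alpha^t=-2i(k+i\nu)E,
\end{equation}
with $\nu(y,t)\ge0$ smooth and $E(k,y,t)$ smooth and nonzero for real $k$.

Near a point where $\alpha^t(0)\neq0$, take $\nu=1$. Near a point where $\alpha^t(0)=0$, write $\alpha^t=\alpha_e(k^2)+ik\alpha_o(k^2)$. By Whitney's theorem on even functions \cite{Wh}, $\alpha_e$ and $\alpha_o$ can be taken real and smooth on $\R$, and smooth in $(y,t)$.

For every $y$, the initial $\alpha(is)=2s\,a(is)$ has the sign $(-1)^N$ for small $s>0$. So $(-1)^N\alpha_e(0)\ge0$ for all $(y,t)$. At the given point, $c'(0)=0$ and $|\alpha|\ge2|k|$ then imply $(-1)^N\alpha_o(0)<0$. Hence the equation
\[
\alpha_e(-\nu^2)+\nu\alpha_o(-\nu^2)=0
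\]
has a smooth small root $\nu(y,t)\ge0$. Now
\[
\alpha^t=i(k+i\nu)\alpha_o(-\nu^2)+(k^2+\nu^2)\cdot(\text{a smooth function}),
\]
which proves (\ref{prep}).

The function $\log|E|^2$ is square integrable with all its derivatives, and
\begin{equation}\label{a}
a=\frac{k+i\nu}{k}\,\Pi\,\mathcal E,\qquad
\mathcal E(k)=\exp\Big(\frac1{2\pi i}\int\frac{\log|E(p)|^2}{p-k}\,dp\Big).
\end{equation}
The factor $\mathcal E$ is smooth up to the real line, with bounded derivatives. It follows that $R_\pm=S_\pm/(k+i\nu)$, where $S_\pm$ are Schwartz functions depending smoothly on $(y,t)$. With $\check S(s)=\frac1{2\pi}\int Se^{iks}dk$, we get
\[
F_\pm(s)=-i\int_0^\infty e^{-\nu s'}\check S_\pm(s+s')\,ds' .
\]
This remains true for $\nu=0$, since then $S_\pm(0)=0$. So $F_\pm$ are smooth in $(s,y,t)$, and all their derivatives decay rapidly as $s\to+\infty$. Moreover $R(0)=-1$ if $\nu>0$, and $ka\to0$ if $\nu=0$. The first inequality in (\ref{rb}) is preserved by the transport. Marchenko's theorem therefore applies.

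The left norming constants $-(C_na'(i\kappa_n)^2)^{-1}$ are smooth too. Differentiating the two Marchenko equations shows that $Q$ is smooth in $(z,y,t)$, with all derivatives decaying rapidly at both ends. Then (\ref{rec}) gives a function $q$ in our class with the required initial value. Note that this construction works for arbitrary smooth positive functions $C_n$.

\emph{The equation.} Put $f=\psi_+/w$ and $\tilde f=\psi_-/(aw)$, and let $\mathcal D=\lambda D=\lambda\partial_t-\frac12\partial_y$, taken at fixed $x$. As in \cite{I1}, we consider the ratio $\phi=f/\tilde f$ and the conformal invariant
\[
Y=\frac{\mathcal D\phi}{\phi_x}=\frac{\tilde f\,\mathcal Df-f\,\mathcal D\tilde f}{2ik}.
\]
It is meromorphic in the upper half-plane. Its possible poles at $i\kappa_n$ are simple, with residues proportional to $f^2\mathcal DC_n=0$. For real $k$ we have $\tilde f=\bar f+Rf$ and $\mathcal DR=0$. So $Y=\mathrm{Im}(\bar f\mathcal Df)/k$, which is real, even and bounded near $0$. By (\ref{a}), $Y=O(k^{-2})$ near $0$ in the half-plane. By reflection, $Y$ is an even entire function of $k$.

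For large $k$, the functions $\mu-1$, $\tilde\mu-1$ and their derivatives in $z,y,t$ are $O(1/k)$. Hence $Y=-\lambda V+O(k)$, where we now define $V=-z_t/w^2$. At $\lambda=0$ we have $\phi=e^{-x}$, so that $Y=0$. Thus $Y=-\lambda V$.

The Schwarz derivative $S=\{\phi;x\}$ equals $-2\mathcal Q$, and it varies according to
\[
\mathcal DS=Y_{xxx}+2SY_x+S_xY .
\]
Substitution gives
\[
\lambda q_t-\tfrac12q_y=\tfrac12(V_{xxx}-V_x)-\lambda(2V_xq+Vq_x)
\]
for all $\lambda$. By (\ref{Liou}), $V(+\infty)=0$ and $V_x$ is in the Schwartz class. This is (\ref{V}). \hfill$\square$

\section{Description of the final state}

We first define the nonlinear mean. Let $\Z^d$ be the disjoint union of a set $\Gamma$, the set $-\Gamma$ and $\{0\}$. Let $L_\Gamma\subset L^2(\T^d)$ consist of the functions with Fourier modes in $\Gamma$, and let $P$ be the orthogonal projection onto the modes in $-\Gamma$. We write $\langle\cdot\rangle$ for the average over $\T^d$, and $\|f\|^2=\langle|f|^2\rangle$.

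If $\|\rho\|_\infty<1$, the linear system
\begin{equation}\label{AB}
\bar B=-P(\rho+\rho A),\qquad \bar A=-P(\rho B)
\end{equation}
has a unique solution $A,B\in L_\Gamma$, given by a Neumann series. Set
\[
\tau[\rho]=1+\langle\rho B\rangle,\qquad \eta[\rho]=\langle\rho+\rho A\rangle .
\]
For $d=1$ we always take $\Gamma=\{1,2,\dots\}$. In that case (\ref{AB}) is a form of the inverse problem for the nonlinear Fourier series \cite{TT}, and $\eta/\tau$ is the zeroth nonlinear Fourier coefficient of $\rho$. We need only the following properties.

\medskip\n{\bf Lemma 2:} \emph{Let $\sigma$ be the distance in $L^\infty$ from $\rho$ to the constants.}

\emph{(a) $\tau$ is real, $1-\sigma^2\le\tau\le1$, and $|\eta|<\tau$.}

\emph{(b) $\tau$ and $\eta$ are invariant under translations of $\rho$. Multiplying $\rho$ by a unimodular constant leaves $\tau$ unchanged and multiplies $\eta$ by that constant.}

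\emph{(c) If $M,\tilde M\in\mathbb C+L_\Gamma$ and $\tilde M=\bar M+\rho M$, then $\langle\tilde M\rangle=\tau\overline{\langle M\rangle}+\eta\langle M\rangle$.}

\medskip\n{\bf Proof.} Multiply the equations (\ref{AB}) by $B$ and $A$ respectively and average. This gives $\|B\|^2=-\langle\rho B\rangle-\langle\rho AB\rangle$ and $\|A\|^2=-\langle\rho AB\rangle$. Hence $\tau=1+\|A\|^2-\|B\|^2$. Adding a constant to $\rho$ does not change (\ref{AB}), so
\[
\|A\|\le\sigma\|B\|,\qquad \|B\|^2\le\sigma^2(1+\|A\|^2).
\]
The bounds on $\tau$ follow.

For $\zeta\in\mathbb C$, the function $M=\zeta(1+A)+\bar\zeta B$ has mean $\zeta$ and solves $P(\bar M+\rho M)=0$. It is the only such element of $\mathbb C+L_\Gamma$, since $\|\rho\|_\infty<1$. Averaging $\bar M+\rho M$ gives (c). Also $\langle M\tilde M\rangle=\langle M\rangle\langle\tilde M\rangle$, so
\[
\tau|\zeta|^2+\mathrm{Re}(\eta\zeta^2)=\mathrm{Re}\,\langle|M|^2+\rho M^2\rangle\ge(1-\|\rho\|_\infty)|\zeta|^2 .
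\]
Thus $|\eta|<\tau$. Part (b) follows from the uniqueness in (\ref{AB}). \hfill$\square$

\medskip
We apply this to $r$. By (\ref{rb}), for each $z$ there is $K_z$ with $|1+re^{2ikz}|^2\le K_z(1-|r|^2)$. With $\epsilon_z=1/(1+K_z)$ this is equivalent to
\begin{equation}\label{disc}
|r(k,y)e^{2ikz}+\epsilon_z|\le1-\epsilon_z .
\end{equation}
This inequality controls the point $k=0$, where generically $|r|=1$.

For $k>0$ put $\tau(k)=\tau[r(k,\cdot)]$ and $\eta(k)=\eta[r(k,\cdot)]$, and extend them by $\tau(-k)=\tau(k)$, $\eta(-k)=\overline{\eta(k)}$. By Lemma 2(a) and (\ref{disc}), $\tau\ge\epsilon_0$ and $0\le1-\tau\le\sup_y|r|^2$. So $\log\tau\in L^1\cap L^\infty$. Define
\begin{equation}\label{Rinf}
\delta(k)=\exp\Big(\frac1{2\pi i}\int_{-\infty}^\infty\frac{\log\tau(p)}{p-k}\,dp\Big),\qquad
R_\infty(k)=\frac{\eta(k)}{\delta(k+i0)^2}.
\end{equation}
Then $\delta^{\pm1}\in\HH^\infty\cap(1+\HH^2)$ and $\delta>0$ on the imaginary axis. On the real line $|\delta|^2=\tau$ and $|R_\infty|<1$ almost everywhere.

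\medskip\n{\bf Theorem 2:} \emph{Let $q$ be a global solution. For every $\bC=(C_1,\dots,C_N)\in(0,\infty)^N$ and every $z$, the problem (\ref{RH1}), (\ref{RH2}) with the data}
\[
R_\infty,\qquad \kappa_n,\qquad C_n/\delta(i\kappa_n)^2
\]
\emph{has a unique solution $\mu_\infty,\tilde\mu_\infty$. The parametric formulae}
\begin{equation}\label{qinf}
q_\infty=\omega(\mu_\infty\tilde\mu_\infty)^2,\qquad
x=z+\log\frac{\tilde\mu_\infty}{\mu_\infty}+2\log\delta\qquad\text{at }k=i/2
\end{equation}
\emph{define a smooth positive function $q_\infty(x;\bC)$, which tends to $\omega$ as $|x|\to\infty$. Let $\bC(y,t)$ have the components $C_n(y-c(i\kappa_n)t,0)$. Then for every $l\ge0$}
\[
\lim_{t\to+\infty}\ \sup_{x\in\R,\,y\in\T}\big|\partial_x^l\big(q(x,y,t)-q_\infty(x;\bC(y,t))\big)\big|=0 .
\]

\medskip
If $N=0$, the limit is a stationary solution independent of $y$. In general the final state depends on $y$ and $t$ only through the $N$ soliton fronts $C_n$. Each of them travels around the cylinder with its own speed $c(i\kappa_n)$.

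The radiation can be located by means of the density $\sqrt q$, which obeys the conservation law $(\sqrt q)_t+(V\sqrt q)_x=0$.

\medskip\n{\bf Theorem 3:} \emph{Let $q$ be a global solution and $\xi\neq0$. For $k>0$ put $\ell=\lfloor2\xi/|c'(k)|\rfloor$ and $\tau_\xi(k)=\tau[e^{i\ell y}r(k,y)]$. Then, uniformly in $y$,}
\[
\lim_{t\to+\infty}\int_{\xi t}^\infty\Big(\sqrt{\frac q\omega}-1\Big)dx
=\frac1\pi\int_0^\infty\frac{\log\tau_\xi(k)}{k^2+1/4}\,dk
+2\cdot\mathbf 1_{\xi<0}\sum_{n=1}^N\log\frac{1+2\kappa_n}{1-2\kappa_n}.
\]

\medskip
The map $(y,t)\to(-y,-t)$ takes solutions to solutions. So the limits as $t\to-\infty$ are obtained by replacing $r(k,y)$ by $r(k,-y)$.

\medskip{\bf Example 1:} For small $\rho$, the Neumann series gives
\[
\eta=\langle\rho\rangle+O(\|\rho\|_\infty^3),\qquad \tau=1-\|P\rho\|^2+O(\|\rho\|_\infty^4).
\]
Thus the average of $r$ is the linear approximation to the final data. If $r(k,\cdot)$ has no negative modes for $k>0$, then $A=B=0$ and $R_\infty=\langle r\rangle$ exactly.

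\medskip{\bf Example 2:} Take $N=0$ and, for $k>0$,
\[
r(k,y)=\varrho(k)\big(e^{-iy}+e^{-2iy}\big),
\]
where $\varrho\in C_c^\infty(0,\infty)$, $0\le\varrho<1/2$ and $\varrho\not\equiv0$. By Marchenko's theorem these are the scattering data of an initial datum in our class, and $\langle r\rangle=0$. By Example 1, $q\to\omega$ uniformly as $t\to-\infty$.

For $t\to+\infty$ the solution of (\ref{AB}) is
\[
A=\frac{\varrho^2e^{iy}}{1-\varrho^2},\qquad B=-\frac{\varrho e^{iy}}{1-\varrho^2}-\varrho e^{2iy},
\]
and therefore
\[
|R_\infty|=\frac{\varrho^3}{(1-\varrho^2)^2-\varrho^2}.
\]
Here $R_\infty$ is smooth, has compact support away from $0$, and does not vanish identically. So $q_\infty-\omega$ is a nonzero Schwartz function. A solution that is uniformly flat in the remote past thus creates a permanent ridge, although it contains no solitons.

\section{Inverse scattering transform for large times}

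We now prove Theorems 2 and 3. Let $q[y,t,\bC]$ be the profile with the scattering data $r(k,y-c(k)t)$, $\kappa_n$, $C_n$. It exists by the construction of Section 3, and the solution is $q[y,t,\bC(y,t)]$.

\medskip\n{\bf Lemma 3:} \emph{The following bounds are uniform in $y$, in $t$, and in $\bC$ in compact subsets of $(0,\infty)^N$.}

\emph{(a) $Q$, $w$ and $1/w$ are bounded, together with all their $z$-derivatives.}

\emph{(b) The functions $k\mu/(k+i)^2$ and $\Pi\tilde\mu/(k+i)$ are bounded in $\HH^2$, uniformly in $z$. The difference $x-z$ is bounded.}

\emph{(c) For each fixed $z$, $\mu-1$ is bounded in $\HH^2$.}

\medskip\n{\bf Proof.} (a) The trace formulae \cite{ZF} express the KdV integrals of $Q$ through the $\kappa_n$ and the moments $\int k^{2l+2}\log|a|\,dk$. These moments are bounded, because the initial $\beta$ gives
\[
0\le\log|a|\le\tfrac12\log\Big(1+\sup_y\frac{|\beta(k,y)|^2}{4k^2}\Big).
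\]
The KdV integrals control all Sobolev norms of $Q$ \cite{BS}. Let $K$ be a bound for $|Q|$. For $\kappa>\kappa_1$,
\[
G(z,i\kappa)=\sup_f\ \frac{f(z)^2}{\int\big(f'^2+(Q+\kappa^2)f^2\big)}.
\]
Comparison with constant potentials gives
\begin{equation}\label{G}
\frac{\kappa}{\sqrt{\kappa^2+K}}\le\mu\tilde\mu(z,i\kappa)\le\frac{\kappa}{\sqrt{\kappa^2-K}},
\end{equation}
the upper bound being valid for $\kappa^2>K$.

For $\kappa=1/2$ the denominator in the supremum is at least $(\frac14-\kappa_1^2)\int f^2$, and also at least $\int(f'^2-Kf^2)$. It therefore dominates a fixed multiple of $\int(f'^2+f^2)$. So $w^2=G(z,i/2)$ is bounded above and below. The derivatives of $w$ are then bounded by (\ref{Sch}).

(b) By (\ref{RH1}), $2\,\mathrm{Re}(\mu\tilde\mu)=|\tilde\mu|^2+(1-|R|^2)|\mu|^2$ on the real line. In the spectral representation of $G(z,i/2)$ the eigenvalues contribute positive terms. Hence
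\[
\frac1{2\pi}\int_0^\infty\frac{|\tilde\mu|^2+(1-|R|^2)|\mu|^2}{k^2+1/4}\,dk\le w^2 .
\]
Together with (\ref{rb}), this gives the bounds in $\HH^2$. In particular $\mu$ and $\tilde\mu$ are bounded at $k=i/2$. Their product $w^2$ is bounded below, so $x-z$ is bounded by (\ref{rec}).

(c) In (\ref{en}) we have $\int g^2dk=0$. By (\ref{disc}), therefore,
\[
\Big|\int Re^{2ikz}g^2dk\Big|\le(1-\epsilon_z)\|g\|_{L^2}^2 .
\]
Using $s+s^2\ge-1/4$ for real $s$, we obtain
\[
\epsilon_z\|g\|_{L^2}^2\le\|R\|_{L^2}\|g\|_{L^2}+\tfrac\pi2\sum_n\Lambda_n .
\]
The norm $\|R\|_{L^2}$ is bounded, since $\sup_y|r|$ is square integrable. \hfill$\square$

\medskip
Take sequences $t_j\to+\infty$, $y_j\in\T$ and $\bC^j\to\bC\in(0,\infty)^N$, and put $q_j=q[y_j,t_j,\bC^j]$. Let $\mu_j,\tilde\mu_j$ be the corresponding functions of $k$ at a point $z_j$. We consider two cases: either $z_j=z$ is fixed, or $z_j$ tends to $+\infty$ or to $-\infty$.

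Passing to a subsequence, we may assume that the two weighted functions in Lemma 3(b) converge weakly in $\HH^2$. This defines limits $M_0$ and $\tilde M_0$ of $\mu_j$ and $\tilde\mu_j$. The convergence is weak in $L^2_{\rm loc}(0,\infty)$. In the upper half-plane, $\mu_j$ and $\Pi\tilde\mu_j$ converge pointwise.

\medskip\n{\bf Lemma 4:} \emph{In the first case, for almost every real $k$,}
\begin{equation}\label{near}
\tilde M_0=\tau\bar M_0+\eta e^{2ikz}M_0 .
\end{equation}
\emph{In the second case there is an even function $\tau_*(k)>0$ such that, almost everywhere,}
\begin{equation}\label{far}
\tilde M_0=\tau_*\bar M_0 .
\end{equation}
\emph{If $z_j/t_j\to\xi\in\R\setminus\{0\}$, one can take $\tau_*=\tau_\xi$ for $k>0$.}

\medskip\n{\bf Proof.} By symmetry it suffices to take $k>0$. Put $\theta_j=y_j-c(k)t_j$, and define in the two cases respectively
\begin{align*}
d&=1,& \Theta_j&=\theta_j,& \rho(k,\theta)&=e^{2ikz}r(k,\theta);\\
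d&=2,& \Theta_j&=(\theta_j,2kz_j),& \rho(k,\theta,\varphi)&=e^{i\varphi}r(k,\theta).
\end{align*}
Then (\ref{RH1}) reads
\begin{equation}\label{osc}
\tilde\mu_j=\bar\mu_j+\rho(k,\Theta_j(k))\mu_j .
\end{equation}

\emph{The phases.} We may assume that $(t_j,z_j)/(t_j+|z_j|)$ converges. For $\bn\in\Z^d\setminus\{0\}$ the phase $\Phi_j=\bn\cdot\Theta_j$ has the derivative $-n_1c'(k)t_j+2n_2z_j$, with $n_2=0$ if $d=1$. Let $L_j=t_j$ if $n_2=0$, let $L_j=|z_j|$ if $n_1=0$, and let $L_j=t_j+|z_j|$ otherwise. Then $L_j\to\infty$, and $\Phi_j'/L_j$ converges in $C^\infty_{\rm loc}$ to a rational function $v_{\bn}(k)$. This function is not identically zero, because $c'$ is not constant.

Put $\Gamma_k=\{\bn:v_{\bn}(k)>0\}$. For all but countably many $k$, this set splits $\Z^d$ as required in Section 4. For $d=1$ it is $\{1,2,\dots\}$, since $c'(k)<0$.

Let $\chi\in C_c^\infty(0,\infty)$ be supported where $v_{\bn}>0$. One integration by parts gives
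\begin{equation}\label{ibp}
\int\chi\,e^{i\Phi_j+iks}dk=O\big((L_j+s)^{-1}\big),\qquad s\ge0 .
\end{equation}
Taking $s=0$, and using also $-\bn$, we see that $e^{i\Phi_j}\to0$ weak-$*$ in $L^\infty(0,\infty)$. Elements of $\HH^2$ are Fourier integrals over $s\ge0$. So (\ref{ibp}) and Plancherel's theorem also give
\begin{equation}\label{orth}
\int g_j\,\chi\,e^{i\Phi_j}dk\to0\qquad\text{for every bounded sequence }g_j\in\HH^2 .
\end{equation}

\emph{The two-scale limit.} Along a diagonal subsequence, $\mu_je^{-i\bn\cdot\Theta_j}$ converges weakly in $L^2_{\rm loc}(0,\infty)$ to some $M_{\bn}$, for every $\bn$. Let $I\subset(0,\infty)$ be a compact interval. Test $\mu_j$ on $I$ against finite sums $\sum M_{\bn}e^{i\bn\cdot\Theta_j}$, whose terms are asymptotically orthogonal. This gives
\[
\sum_{\bn}\|M_{\bn}\|^2_{L^2(I)}\le\sup_j\|\mu_j\|^2_{L^2(I)} .
\]
So $M(k,\Theta)=\sum M_{\bn}(k)e^{i\bn\cdot\Theta}$ lies in $L^2(\T^d)$ for almost every $k$, and has mean $M_0(k)$. Define $\tilde M$ from $\tilde\mu_j$ in the same way.

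The weights in Lemma 3(b) are smooth and nonzero for $k>0$, so they can be absorbed in $\chi$. Then (\ref{orth}) shows that $M_{-\bn}=\tilde M_{-\bn}=0$ almost everywhere on $\{v_{\bn}>0\}$. Thus $M,\tilde M\in\mathbb C+L_{\Gamma_k}$ for almost every $k$.

The Fourier series of $\rho$ converges absolutely, locally uniformly in $k>0$. We can therefore multiply (\ref{osc}) by $e^{-i\bn\cdot\Theta_j}$ and pass to the limit term by term. The result is $\tilde M=\bar M+\rho M$. Since $\|\rho(k,\cdot)\|_\infty<1$, Lemma 2(c) gives
\[
\tilde M_0=\tau[\rho]\bar M_0+\eta[\rho]M_0 .
\]

\emph{The coefficients.} For $d=1$ this is (\ref{near}), by Lemma 2(b). For $d=2$, a translation in $\varphi$ multiplies $\rho$ by an arbitrary unimodular constant. So Lemma 2(b) forces $\eta[\rho]=0$, and we obtain (\ref{far}).

Finally, if $z_j/t_j\to\xi\neq0$, then $\Gamma_k=\{\bn:n_1|c'(k)|+2n_2\xi>0\}$. For almost every $k$, the system (\ref{AB}) on $\T^2$ is solved by
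\[
A=A'(\theta),\qquad B=e^{i\ell\theta-i\varphi}B'(\theta),
\]
where $A',B'$ solve it on $\T$ for $e^{i\ell\theta}r$. Hence $\tau[\rho]=\tau_\xi$. \hfill$\square$

\medskip\n{\bf Proof of Theorem 2.} \emph{Bounded region.} Fix $z$. By Lemma 3(c) and (\ref{RH1}), both functions in (\ref{RH2}) are bounded in $\HH^2$. So $M_0,\tilde M_0$ satisfy (\ref{RH2}) with the constants $C_n$. Put
\[
\mu_\infty=\delta M_0,\qquad \tilde\mu_\infty=\tilde M_0/\delta .
\]
These satisfy (\ref{RH2}) with the constants $C_n/\delta(i\kappa_n)^2$. Dividing (\ref{near}) by $\delta$ and using $\tau=\delta\bar\delta$, we get
\[
\tilde\mu_\infty=\bar\mu_\infty+R_\infty e^{2ikz}\mu_\infty .
\]
This proves that the limiting problem is solvable. Its solution is unique because $|R_\infty|<1$ almost everywhere. Hence the limit does not depend on the subsequence, and the whole sequence converges.

Now evaluate at $k=i/2$ and use (\ref{rec}). For every $z$, the values $\omega w_j(z)^4$ and $x_j(z)$ converge to the two expressions in (\ref{qinf}). By Lemma 3(a) and $dx_j/dz=w_j^{-2}$, the convergence is in $C^\infty_{\rm loc}$, and the limit $x(z)$ is a diffeomorphism of $\R$. So $q_\infty$ is well defined, smooth and positive, and $q_j\to q_\infty(\cdot\,;\bC)$ locally uniformly.

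\emph{Far region.} Let $z_j\to\pm\infty$. We show that
\begin{equation}\label{one}
h:=M_0\tilde M_0\equiv1 .
\end{equation}
By Lemma 3(b), both $\mu_j(i\kappa_n)$ and the residue $i\Lambda_n\mu_j(i\kappa_n)$ of $\tilde\mu_j$ are bounded. If $z_j\to+\infty$, then $\Lambda_n\to0$, so $\tilde M_0$ has no poles. If $z_j\to-\infty$, then $\Lambda_n\to\infty$, so $M_0(i\kappa_n)=0$. In both cases $h$ has no poles, and
\[
kh/(k+i)^3\in\HH^1 .
\]

By (\ref{far}), $h=\tau_*|M_0|^2$ is real and even on $\R$. Thus $kh$ is a real tempered distribution whose Fourier transform is supported on a half-line. That support must then lie in $\{0\}$, so $kh$ is a polynomial. It is odd, and its degree is at most one because $kh/(k+i)^3$ is integrable. So $h$ is constant. Letting $\kappa\to\infty$ in the limit of (\ref{G}) gives (\ref{one}).

At $k=i/2$, (\ref{one}) says that $w_j(z_j)\to1$. Since $x-z$ is bounded, we conclude that $q_j(x_j)\to\omega$ along every subsequence and for any points with $|x_j|\to\infty$.

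\emph{Conclusion.} By the last statement, for each $\epsilon>0$ we have $|q_j(x)-\omega|<\epsilon$ whenever $j$ and $|x|$ are large enough. Together with the local convergence, this shows that $q_\infty\to\omega$ at infinity, and that
\begin{equation}\label{seq}
q[y_j,t_j,\bC^j]\to q_\infty(\cdot\,;\bC)\quad\text{uniformly on }\R .
\end{equation}
The map $\bC\mapsto q_\infty(\cdot\,;\bC)$ is continuous in the uniform norm. Indeed, $q_\infty(\cdot\,;\bC^j)$ is within $1/j$ of $q[0,t_j',\bC^j]$ for some $t_j'\ge j$, and (\ref{seq}) applies to that sequence.

The values $\bC(y,t)$ lie in a compact subset of $(0,\infty)^N$. Hence (\ref{seq}) and this continuity give the assertion for $l=0$. All $x$-derivatives of $q$, and so of $q_\infty$, are uniformly bounded by Lemma 3(a). The case $l>0$ follows by interpolation. \hfill$\square$

\medskip\n{\bf Proof of Theorem 3.} Take any $y_j$ and $t_j\to+\infty$, and pass to a subsequence along which $\bC(y_j,t_j)$ converges. Let $z_j$ correspond to $x_j=\xi t_j$. By Lemma 3(b), $z_j/t_j\to\xi$. By (\ref{Liou}), the integral in the theorem equals $x_j-z_j$. By (\ref{rec}) and (\ref{one}), it tends to $-2\log M_0(i/2)$ along a further subsequence.

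Put $H=M_0$ if $\xi>0$, and $H=M_0/\Pi$ if $\xi<0$. Then $1/H$ equals $\tilde M_0$ or $\Pi\tilde M_0$ respectively. By Lemma 3(b) and the analysis of the poles above, each of $H$ and $1/H$ is an $\HH^2$ function divided by a bounded outer function. Hence $H$ is outer \cite{Ga}.

By (\ref{far}) and (\ref{one}), $|H|^2=1/\tau_\xi$ for $k>0$. Since $|H|$ is even and $H(i/2)>0$, the Poisson formula gives
\[
-2\log H(i/2)=\frac1\pi\int_0^\infty\frac{\log\tau_\xi(k)}{k^2+1/4}\,dk .
\]
For $\xi<0$, the additional term $-2\log\Pi(i/2)$ is the sum over the $\kappa_n$ in the theorem. The limit does not depend on the sequences chosen, so the convergence is uniform in $y$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Al} G. Allaire, SIAM J. Math. Anal. {\bf 23} (1992) 1482.
\bibitem{Bo} O.I. Bogoyavlenskii, Russian Math. Surveys {\bf 45}, no.~4 (1990) 1.
\bibitem{BS} J.L. Bona and R. Smith, Phil. Trans. R. Soc. A {\bf 278} (1975) 555.
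\bibitem{BKST} A. Boutet de Monvel, A. Kostenko, D. Shepelsky and G. Teschl, \emph{Long-time asymptotics for the Camassa-Holm equation}, arXiv:0902.0391.
\bibitem{CH93} R. Camassa and D.D. Holm, Phys. Rev. Lett. {\bf 71} (1993) 1661.
\bibitem{CLLW} R.M. Chen, Y. Lan, Y. Liu and Z. Wang, \emph{Asymptotic stability of smooth solitons and multi-solitons for the Camassa-Holm equation}, arXiv:2601.17793.
\bibitem{CGP} P.A. Clarkson, P.R. Gordoa and A. Pickering, Inverse Problems {\bf 13} (1997) 1463.
\bibitem{C01} A. Constantin, Proc. R. Soc. A {\bf 457} (2001) 953.
\bibitem{CGI} A. Constantin, V.S. Gerdjikov and R.I. Ivanov, Inverse Problems {\bf 22} (2006) 2197.
\bibitem{CGI2} A. Constantin, V.S. Gerdjikov and R.I. Ivanov, Inverse Problems {\bf 23} (2007) 1565.
\bibitem{DT} P. Deift and E. Trubowitz, Comm. Pure Appl. Math. {\bf 32} (1979) 121.
\bibitem{DZ} P. Deift and X. Zhou, Ann. of Math. {\bf 137} (1993) 295.
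\bibitem{Do} Y. Do, \emph{A nonlinear stationary phase method for oscillatory Riemann-Hilbert problems}, arXiv:0910.2533.
\bibitem{EP} P.G. Est\'evez and J. Prada, \emph{Hodograph transformations for a Camassa-Holm hierarchy in 2+1 dimensions}, arXiv:nlin/0412019.
\bibitem{Ga} J.B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York (1981), Chapter II.
\bibitem{GR} S. Grudsky and A. Rybkin, \emph{Soliton theory and Hankel operators}, arXiv:1310.3873.
\bibitem{HL} H. Helson and D. Lowdenslager, Acta Math. {\bf 99} (1958) 165.
\bibitem{I1} R.I. Ivanov, \emph{Conformal and geometric properties of the Camassa-Holm hierarchy}, arXiv:0907.1107.
\bibitem{I2} R.I. Ivanov, \emph{Equations of the Camassa-Holm hierarchy}, arXiv:0908.2261.
\bibitem{Ma} V.A. Marchenko, \emph{Sturm-Liouville Operators and Applications}, Birkh\"auser, Basel (1986).
\bibitem{McK} H.P. McKean, Comm. Pure Appl. Math. {\bf 56} (2003) 998.
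\bibitem{Ng} G. Nguetseng, SIAM J. Math. Anal. {\bf 20} (1989) 608.
\bibitem{Re} C. Remling, Ann. of Math. {\bf 174} (2011) 125.
\bibitem{TT} T. Tao and C. Thiele, \emph{Nonlinear Fourier analysis}, arXiv:1201.5129.
\bibitem{Wh} H. Whitney, Duke Math. J. {\bf 10} (1943) 159.
\bibitem{ZF} V.E. Zakharov and L.D. Faddeev, Funct. Anal. Appl. {\bf 5} (1971) 280.
\end{thebibliography}

\end{document}
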